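\documentclass[prc,final]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}[1]{\label{#1} \end{equation}}
\newcommand{\exv}[1]{{\left\langle #1 \right\rangle}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Li}{{\rm Li}}

\begin{document}

\title{{\bf The hadronization line in stringy matter beyond the mean field}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relation $E/N=6T_0$ for stringy matter at zero pressure has rested on a postulated mean field and on the Boltzmann approximation. We derive it from a quantum Hamiltonian of massless particles joined by the shortest string network. For Boltzmann statistics $E\ge 6NT-3pV$ holds at every string tension, particle number and volume. In the limit of many internal states we solve the model with Bose and Fermi statistics and prove $5.94<E/NT_0<6.08$ at zero pressure, for any composition and $|\mu_B|\le T$. The temperature $T_0$ is then fixed by the string tension. We also prove the conjecture that the zero pressure line of the mean field model stays close to the endline of chemical equilibrium. Their ratio is at most $3/\sqrt8\approx1.061$ for arbitrary masses, statistics and color weights, and this bound is sharp.
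\end{abstract}

\maketitle

\section{Introduction}

Hadron yields in heavy-ion collisions freeze out along a curve of nearly constant energy per particle, $E/N\approx1$ GeV \cite{FR1,FREEZE}. This criterion remains in use \cite{PADHAN}. At high beam energy the freeze-out temperature saturates near $158$ MeV \cite{ANDRONIC}, so the energy per particle is about six times the temperature. An ideal massless gas gives half of that.

Bir\'o and Cleymans \cite{BC} traced the missing factor of two to strings. They added a term $\frac32Ac^{2/3}$ to the free energy density of an ideal gas, $c$ being the density of color charges. For massless particles in the Boltzmann approximation they found $E/N=6T_0$ at the temperature $T_0$ of vanishing pressure, whatever the value of $A$ (see also \cite{BU}). They further conjectured that the zero pressure line lies everywhere close to the line where chemical equilibrium ends. This was supported by two solvable cases and by numerical curves.

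The $c^{2/3}$ term goes back to the string-flip model \cite{HMN,LENZ}, where the potential energy is the length of the shortest string configuration. It is obtained by folding a linear potential with the nearest neighbor distribution of {\em uncorrelated} particles \cite{RBS,BST}. The same step underlies the later density functionals \cite{KBB,HB}. It is a serious assumption: at $T_0$ the string energy is $3T_0$ per particle, so nothing is weakly coupled. We know of no controlled derivation of the mean field, or of the factor six, from the many-body Hamiltonian.

In this paper we start from that Hamiltonian. We first prove an inequality for $E/N$ valid at any coupling, Eq.~(\ref{MAIN1}). We then show that the stringy equation of state becomes exact when the number of internal states is large, Eq.~(\ref{LIMIT}), with a coefficient $A$ that is no longer a fit parameter. This gives $E/N$ at zero pressure with full quantum statistics, Eq.~(\ref{MAIN2}). Finally we settle the conjecture on the endline, Eq.~(\ref{MAIN3}).

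\section{Thermodynamics of the string Hamiltonian}

We consider massless particles in a cubic box of volume $V$, with
\be
 H=K+\sigma L({\bf x}_1,\ldots,{\bf x}_N),\qquad K=\sum_{j=1}^N|{\bf p}_j| .
\ee{HAM}
Wave functions vanish outside the box, and $K$ is defined by its quadratic form on such functions. The string tension is $\sigma$, and $L$ is the length of the shortest network of a given type. We allow three types: a pairing of the particles (one is left out if $N$ is odd), a spanning tree, and a closed chain through all particles. Unless $T$ is displayed, we use units with $T=1$. Standard trace inequalities are taken from \cite{SIMON,BHATIA}.

\subsection{Energy per particle at any coupling}

In this subsection the statistics is Boltzmann's, but the motion is fully quantum mechanical. The function $L\ge0$ need only be continuous and homogeneous of degree one, so it may also distinguish between species.

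Rescaling the box to unit size turns $H$ into $V^{-1/3}K+V^{1/3}\sigma L$. The canonical pressure $p=T\partial\ln Z/\partial V$ therefore obeys $3pV=\exv{K}-\sigma\exv{L}$, and
\be
 E=2\exv{K}-3pV .
\ee{VIRIAL}
This is the relativistic virial theorem \cite{LUCHA}. In classical mechanics $\exv{K}=3NT$. We show that quantum motion can only increase this value. For the kinetic energy ${\bf p}^2$ the analogous statement follows from Stubbe's monotonicity theorem \cite{STUBBE}; the massless case needs a different argument.

Let $\Theta$ project on the box and put $\Delta=|{\bf p}_1+{\bf q}|-|{\bf p}_1|$ for a fixed vector ${\bf q}$. Multiplication by $e^{i{\bf q}\cdot{\bf x}_1}$ shows that $H+\Theta\Delta\Theta$ is unitarily equivalent to $H$. Since the logarithm is operator concave, $-\Theta\Delta\Theta\le\ln(\Theta e^{-\Delta}\Theta)$ on the range of $\Theta$. The Golden--Thompson inequality then gives
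\be
 \Tr e^{-H}=\Tr e^{-H-\Theta\Delta\Theta}\le\Tr\left(e^{-H}\,\Theta e^{-\Delta}\Theta\right),
 \qquad\text{that is,}\qquad
 \exv{e^{|{\bf p}_1|-|{\bf p}_1+{\bf q}|}}\ge1 .
\ee{SHIFT}
We average this over ${\bf q}$ with the normalized Yukawa weight, the Green function of $1-\nabla^2$. Because $(1-\nabla^2)\left[(1+|{\bf p}|)e^{-|{\bf p}|}\right]=4e^{-|{\bf p}|}$, we have
\be
 \int d^3q\;\frac{e^{-|{\bf q}|}}{4\pi|{\bf q}|}\;e^{-|{\bf p}+{\bf q}|}=\frac{1+|{\bf p}|}{4}\,e^{-|{\bf p}|}.
\ee{YUKAWA}
Hence $\exv{1+|{\bf p}_1|}\ge4$, or $\exv{|{\bf p}_1|}\ge3T$. The same holds for every particle, and Eq.~(\ref{VIRIAL}) yields
\be
 E\;\ge\;6NT-3pV
\ee{MAIN1}
for all $\sigma$, $N$, $V$ and $T$, with equality in classical mechanics. Thus no correlation can push $E/N$ below $6T$ when the pressure is negligible.

For a connected network that situation always occurs in a large box. There $L$ is at least the diameter of the configuration, so the Golden--Thompson inequality gives $Z\le{\rm const}\cdot V$ at fixed $N$. Consequently $\liminf_{V\to\infty}pV\le T$, which is the pressure of a single droplet.

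\subsection{Equation of state at large degeneracy}

We now admit all statistics and use the grand canonical partition function $Z$. Species $i$ has $d\nu_i$ internal states, with $\sum\nu_i=1$, and fugacity $z_i=e^{\mu_i/T}$. A plasma of gluons and three quark flavors has $d=52$. For bosons we require $z_i<1$; the gluon fugacity is sent to one at the very end. The network treats all species alike, which corresponds to equal color weights in Ref.~\cite{BC}.

We need three known properties of the networks listed above \cite{BHH,RY,YUKICH}. For a cubic cell $Q$ of side $\ell$, let $L_Q$ be the length of the shortest network on the particles in $Q$. Let $L^B_Q\ge0$ be the corresponding length when strings may end on the walls of $Q$. There are constants $C$ and $b>0$, depending only on the network type, such that:
\begin{itemize}
\item[(a)] $L_Q\le C\ell k^{2/3}$ for any $k$ points in $Q$.
\item[(b)] If the box is divided into such cells, then $\sum_Q(L^B_Q-C\ell)\le L\le\sum_Q(L_Q+C\ell)$.
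\item[(c)] For $k$ independent uniform points, $L_Q/(\ell k^{2/3})$ and $L^B_Q/(\ell k^{2/3})$ both tend to $b$ in probability as $k\to\infty$.
\end{itemize}
The number $b$ is the Beardwood--Halton--Hammersley constant of the network.

We let $d\to\infty$ at fixed $\nu_i$ and fixed
\be
 a=\frac23\,b\,\sigma\,d^{-1/3},
\ee{COUPLING}
which keeps the string energy per particle of order $T$. The ideal pressure and density per internal state, in a constant potential $u$, are
\be
 \Pi(u)=\sum_i\nu_i\Pi_i(u),\qquad
 \Pi_i(u)=\int\frac{d^3p}{(2\pi)^3}\,F_i\!\left(z_ie^{-|{\bf p}|-u}\right),\qquad c(u)=-\Pi'(u).
\ee{IDEAL}
Here $F_i(x)$ equals $x$, $-\ln(1-x)$ or $\ln(1+x)$ for Boltzmann, Bose or Fermi statistics. A hat on a quantity will mean that the fermions are replaced by Boltzmann particles. We also define
\be
 g(u)=\frac{a^3}{2u^2},\qquad h(\rho)=\frac32\,a\rho^{2/3}=\inf_{u>0}\,[u\rho+g(u)].
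\ee{GH}

The next three subsections prove that
\be
 \lim_{d,V\to\infty}\frac{\ln Z}{dV}=P\equiv\sup_{u>0}\,[\Pi(u)-g(u)] ,
\ee{LIMIT}
with the two limits taken in any order. Without fermions this holds unconditionally. With fermions it holds whenever there is an $s_*>0$ such that
\be
 s^3\hat c(s)<a^3\quad\text{for }0<s\le s_*,\qquad\text{and}\qquad z_ie^{-s_*}<\frac15\quad\text{for all fermions}.
\ee{COND}
We verify this condition at the zero pressure point in Sec.~III. If it fails, all limit points in Eq.~(\ref{LIMIT}) still lie between $P$ and $\hat P$.

A maximizer in Eq.~(\ref{LIMIT}) satisfies $u=ac^{-1/3}$, and then $P=\Pi-\frac12ac^{2/3}$. This is the equation of state of Ref.~\cite{BC}, with $A=\frac23b\sigma$, on the branch where its pressure is positive. The physical reason is that the particle spacing, of order $d^{-1/3}/T$, lies far below the thermal wavelength. Correlating the positions on the scale of one string would cost too much kinetic energy.

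\subsection{Strings in a small cell}

To make this precise we spend a small fraction $\eta$ of the kinetic energy on a gap in each cell, as Lieb and Yngvason did for the dilute Bose gas \cite{LY}. We fix first $\eta$ and then a large number $M_0$, and finally take $d$ large. We divide the box into cells with $M=d\ell^3\in[M_0,2M_0]$. There are $dV/M$ cells, and
\be
 \sigma\ell=O(M^{1/3}),\qquad b\sigma\ell k^{2/3}=Mh(k/M).
\ee{CELL}
All thresholds below are independent of $V\ge1$.

The one-particle kinetic energy has the representation \cite{LL}
\be
 \langle\psi,|{\bf p}|\psi\rangle=\frac1{2\pi^2}\int d^3x\,d^3y\;\frac{|\psi({\bf x})-\psi({\bf y})|^2}{|{\bf x}-{\bf y}|^4}.
\ee{FORM}
Keep only pairs of points in the same cell, where $|{\bf x}-{\bf y}|^4\le9\ell^4$. This bounds $|{\bf p}|$ from below by $(9\pi^2\ell)^{-1}$ times the projector orthogonal to the cellwise constant functions.

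Now split the unsymmetrized $N$-particle space into sectors, according to the cell occupied by each particle. The bound is diagonal in these sectors and implies
\be
 \eta K\ge\Gamma\sum_Q(1-\Omega_Q),\qquad \Gamma=\frac{\eta}{9\pi^2\ell}.
\ee{GAP}
Here $\Omega_Q$ projects on functions that are constant in the positions of all $k$ particles in $Q$. Note that $\Gamma\to\infty$ as $d\to\infty$.

Let $w$ be a function of these $k$ positions with $0\le w\le w_{\max}$, and let $\bar w$ be its mean over independent uniform points. A normalized state with $\|(1-\Omega_Q)\psi\|=t$ differs from the constant state by $2t$ in trace norm. Hence $|\exv{w}-\bar w|\le2tw_{\max}\le\Gamma t^2+w_{\max}^2/\Gamma$. As operators, and uniformly in $k$,
\be
 \pm(w-\bar w)\le\Gamma(1-\Omega_Q)+w_{\max}^2/\Gamma .
\ee{FREEZEW}

We first bound the string energy from above. Fix $u>0$. By (a) there is a $\rho_1$, independent of $M$, such that $\sigma L_Q\le uk$ for $k\ge\rho_1M$. For $k<\rho_1M$ we apply Eq.~(\ref{FREEZEW}) to $w=\sigma L_Q$, for which $w_{\max}=O(M)$. By (a) and (c), $\bar w=Mh(k/M)+o(M)$ uniformly in this range; for bounded $k$ both $\bar w$ and $Mh$ are $O(M^{1/3})$. We use $h(\rho)\le u\rho+g(u)$ and sum over the cells with (b). For large $M_0$ and $d$ the result is
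\be
 \sigma L\le\eta K+uN+dV\,[g(u)+\eta].
\ee{UPPERL}

For the opposite bound we take $w=\min\{\sigma L_Q^B,\,Mg(\eta)\}$. Write $\sigma L^B_Q=Mh(k/M)\zeta_k$, where $\zeta_k\to1$ in probability by (c). Then $w\ge M\min\{h(k/M),g(\eta)\}\min\{\zeta_k,1\}$. It follows that $\bar w\ge M\min\{h(k/M),g(\eta)\}-o(M)$, uniformly in all $k$.

There is a finite set $U$ of positive numbers, depending only on $\eta$ and $a$, such that
\be
 \min\{h(\rho),g(\eta)\}\ge\min_{u\in U}\,[u\rho+g(u)]-\eta\rho-\eta\qquad\text{for all }\rho\ge0 .
\ee{FINITEU}
Indeed, $u=\eta$ serves where $h(\rho)\ge g(\eta)$. The remaining $\rho$ lie in a compact interval, on which finitely many lines approximate the infimum in Eq.~(\ref{GH}). Combining (b) with Eqs.~(\ref{GAP}), (\ref{FREEZEW}) and (\ref{FINITEU}), we obtain for large $M_0$ and $d$
\be
 \eta K+\sigma L\ge\min_u W_u-\eta N-2\eta dV,\qquad
 W_u=\sum_{j}u({\bf x}_j)+d\int_V g(u({\bf x}))\,d^3x .
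\ee{LOWERL}
The minimum is taken pointwise in the positions. It runs over the $J=|U|^{dV/M}$ functions $u({\bf x})$ that have one value from $U$ in each cell.

Both sides of Eqs.~(\ref{UPPERL}) and (\ref{LOWERL}) are permutation symmetric, so these inequalities hold for every statistics.

\subsection{Bounds on the pressure}

Equation (\ref{UPPERL}) bounds $Z$ from below by the partition function of an ideal gas. By Weyl's law for $|{\bf p}|$ in a box \cite{BG},
\be
 \liminf\frac{\ln Z}{dV}\ge(1+\eta)^{-3}\,\Pi(u)-g(u)-\eta .
\ee{PLOW}
Since $\eta$ and $u$ are arbitrary, the lower limit is at least $P$.

For the upper bound we insert Eq.~(\ref{LOWERL}) into $H$. This replaces $|{\bf p}|$ by $(1-\eta)|{\bf p}|$ and $z_i$ by $z_ie^\eta$. These changes affect $P$ and $\hat P$ continuously. For small $\eta$ they preserve both $z_i<1$ for bosons and the strict inequalities (\ref{COND}), so we do not display them.

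Let $\Tr_{\!z}$ be the trace over all particle numbers, weighted with the fugacities. Put $W=\min_uW_u$, and regard the walls as an infinite potential included in each $W_u$. We use the Golden--Thompson inequality in its two-step form,
\be
 \Tr_{\!z}\,e^{-K-W}\le\Tr_{\!z}\left(e^{-K/2}e^{-W/2}\right)^2
 \le J^2\max_u\Tr_{\!z}\left(e^{-K/2}e^{-W_u/2}\right)^2 .
\ee{GT2}
The second step uses $e^{-W/2}\le\sum_ue^{-W_u/2}$. The Hilbert--Schmidt norm of $e^{-K/4}Be^{-K/4}$ is monotone and subadditive for $B\ge0$, which gives the factor $J^2$.

The last trace contains only one-body operators. It equals $e^{d\,\Phi[u]}$, with
\be
 \Phi[u]=\sum_i\nu_i\Tr F_i(z_iS^2)-\int_Vg(u({\bf x}))\,d^3x,\qquad S=Y^{1/2}XY^{1/2}.
\ee{PHI}
Here $X=e^{-|{\bf p}|/2}$ acts on all of space, while $Y=e^{-u({\bf x})/2}$ in the box and $Y=0$ outside. Choosing $M_0\ge2\ln|U|/\eta$, we arrive at
\be
 \frac{\ln Z}{dV}\le\max_u\frac{\Phi[u]}{V}+3\eta .
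\ee{PUP}

It remains to show that no inhomogeneous $u$ does better than a constant one. The Lieb--Thirring trace inequality \cite{LT} states that
\be
 D_m\equiv\Tr X^{2m}Y^{2m}-\Tr S^{2m}\ge0,\qquad m=1,2,\ldots
\ee{DM}
The first trace is the phase space integral of $e^{-m(|{\bf p}|+u({\bf x}))}$. For Bose and Boltzmann statistics the Taylor coefficients of $F_i$ are nonnegative, so
\be
 \Tr F_i(z_iS^2)\le\int_V\Pi_i(u({\bf x}))\,d^3x .
\ee{SEMI}
Without fermions this gives $\Phi\le VP$ and proves Eq.~(\ref{LIMIT}). With fermions, $\ln(1+x)\le x$ gives $\Phi\le V\hat P$.

\subsection{Fermi statistics}

For fermions the Taylor series alternates, and Eq.~(\ref{SEMI}) needs a separate proof. We assume condition (\ref{COND}).

We first show that $u$ may be taken large. Replace $u$ by $\max\{u,s\}$ and increase $s$ from $0$ to $s_*$. Let $\chi$ be the indicator of the region $u<s$ and $|\chi|$ its volume. Apart from finitely many values of $s$ we have $dS/ds=-(\chi S+S\chi)/4$, and so
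\be
 \frac{d\Phi}{ds}=|\chi|\,\frac{a^3}{s^3}-\sum_i\nu_i\Tr\left[\chi\,z_iS^2F_i'(z_iS^2)\right].
\ee{RAISE}
The kernel of $X$ is positive and $Y\le e^{-s/2}$. Hence $\Tr\chi S^{2m}\le|\chi|e^{-ms}/(\pi^2m^3)$. For fermions we also use $xF_i'(x)\le x$. The sum in Eq.~(\ref{RAISE}) is then at most $|\chi|\hat c(s)$, so $d\Phi/ds\ge0$. We may therefore assume $u\ge s_*$ everywhere.

Absorb the factor $e^{-s_*}$ into the fugacity, $\xi=z_ie^{-s_*}<1/5$, and redefine $Y=e^{-(u-s_*)/2}\le1$ in the box. The right side of Eq.~(\ref{SEMI}) minus its left side becomes
\be
 \sum_{m\ge1}(-1)^{m+1}\frac{\xi^m}{m}\,D_m,\qquad\text{where}\quad D_1=\frac12\,\|[X,Y]\|_2^2
\ee{ALT}
and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We bound $D_m$ by a multiple of $D_1$ in three steps.

(i) The function $\phi(x)=x-x^m/m^2$ vanishes at $0$, and $\phi(e^t)$ is convex and increasing for $t\le0$. Weyl's inequality between the eigenvalues and the singular values of $XY$ gives $\Tr\phi(S^2)\le\Tr\phi(YX^2Y)$. Rearranged, this reads
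\be
 \Tr(X^2Y^2)^m-\Tr S^{2m}\le m^2D_1 .
\ee{STEP1}

(ii) Put $G=[X^2,Y^2]$. The word $(X^2Y^2)^m$ is turned into $X^{2m}Y^{2m}$ by $m(m-1)/2$ exchanges of neighboring letters. Each exchange changes the trace by $\pm\Tr GB$, where $B$ is a word with $m-1$ letters of each kind. As $G$ is antihermitian, the real part of this change is $\pm\frac12\Tr G(B-B^\dagger)$. Reversing $B$ takes at most $(m-1)^2$ exchanges, so $\|B-B^\dagger\|_2\le(m-1)^2\|G\|_2$. Therefore
\be
 \Tr X^{2m}Y^{2m}-\Tr(X^2Y^2)^m\le\frac{m(m-1)^3}{4}\,\|G\|_2^2 .
\ee{STEP2}

(iii) If $X({\bf r})$ is the convolution kernel of $X$, then by scaling the kernel of $X^2$ is $X({\bf r}/2)/8$. Let $\omega_Y({\bf r})=\int|Y({\bf x}+{\bf r})-Y({\bf x})|^2d^3x$. The bound $0\le Y\le1$ and the triangle inequality give $\omega_{Y^2}(2{\bf r})\le4\omega_Y(2{\bf r})\le16\omega_Y({\bf r})$. Thus
\be
 \|G\|_2^2=\frac18\int X({\bf r})^2\omega_{Y^2}(2{\bf r})\,d^3r\le2\int X({\bf r})^2\omega_Y({\bf r})\,d^3r=4D_1 .
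\ee{STEP3}

Together these give $D_m\le m\,[m+(m-1)^3]\,D_1$. Dropping the nonnegative odd terms with $m\ge3$, we find that the series (\ref{ALT}) is at least
\be
 \xi D_1\Big(1-\sum_{m\ {\rm even}}[m+(m-1)^3]\,\xi^{m-1}\Big)=\xi D_1\left(1-3\xi-31\xi^3-131\xi^5-\ldots\right).
\ee{POS}
At $\xi=1/5$ the subtracted sum is $0.6+0.248+0.042+0.004+\ldots<0.9$. So Eq.~(\ref{SEMI}) holds for the fermions too, and the proof of Eq.~(\ref{LIMIT}) is complete.

\section{Quarks and gluons at zero pressure}

By Eq.~(\ref{LIMIT}), $P$ is positive precisely when $a^3<\max_u2u^2\Pi(u)$. With the temperature restored, this maximum grows like $T^6$ at fixed fugacities. Hence $P=0$ up to a temperature $T_0$ and $P>0$ above it. In units $T_0=1$ the zero pressure point satisfies
\be
 a^3=\max_u\,2u^2\Pi(u)=2u_0^2\,\Pi(u_0),\qquad u_0=\frac{2\Pi(u_0)}{c(u_0)} .
\ee{ZERO}

\subsection{The energy per particle}

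Let all fermions have $\mu_i\le T/3$. For quarks and antiquarks, with $\mu_i=\pm\mu_B/3$, this means $|\mu_B|\le T$. The composition $\nu_i$ is arbitrary.

We check condition (\ref{COND}) with $s_*=1.95$. Its second part holds because $e^{1/3-1.95}<0.199$. For the first part we use $a^3\ge8\Pi(2)$ and compare the species one by one, in units of $\nu_iz_i/\pi^2$:
\begin{itemize}
\item A Fermi or Boltzmann species contributes at most $1.95^3e^{-1.95}<1.055$ to $s^3\hat c(s)$. It contributes at least $8e^{-2}(1-e^{-5/3}/16)>1.069$ to $8\Pi(2)$.
\item For a Bose species the higher terms of $s^3\hat c(s)$ add at most $\sum_{m\ge2}(3/e)^3m^{-6}<0.024$, so the total is below $1.079$. Its contribution to $8\Pi(2)$ is at least $8e^{-2}>1.082$.
\end{itemize}
The inequalities are strict, so Eq.~(\ref{LIMIT}) holds in a whole neighborhood of the zero pressure point.

Next we locate $u_0$. The ratio $\Pi/c$ is a weighted mean of the ratios $r_i=-\Pi_i/\Pi_i'$. These equal $1$ for Boltzmann particles and $\Li_4(\pm x)/\Li_3(\pm x)$ for bosons ($+$) and fermions ($-$), where $x=z_ie^{-u}$. For bosons $\zeta(4)/\zeta(3)\le r_i\le1$, and for fermions $r_i\ge1$. For $x<1$ the power series give
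\be
 1-r_{\rm Bose}\le\frac{x}{16}+\frac{2x^2}{81(1-x)},\qquad r_{\rm Fermi}-1\le\frac{x}{16-2x}.
\ee{RATIOS}
Any root of $u=2\Pi/c$ thus exceeds $2\zeta(4)/\zeta(3)>1.8$. Inserting $x\le e^{-u}$ twice into the first bound improves this to $u>1.977$ and then to $u>1.98$. If $u\ge2$, the second bound with $x\le e^{-5/3}$ gives $u<2.025$.

In this range $-uc'\le uc/(1-e^{-u})<3c$. Two things follow. The function $2\Pi-uc$ decreases through every root, so $u_0$ is unique. Also, $u^3c(u)$ is strictly increasing near $u_0$.

For $T$ slightly above $T_0$, every maximizer in Eq.~(\ref{LIMIT}) lies near $u_0$ and solves $u^3c=a^3$. The maximizer is therefore unique, and $P$ is differentiable there. Now $\ln Z$ is convex in $1/T$ and the $\ln z_i$, so its derivatives converge wherever the limit is differentiable \cite{GRIFFITHS}. For the true thermal averages of the Hamiltonian (\ref{HAM}) this gives
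\be
 \frac{N}{dV}\to c(u),\qquad\frac{E}{dV}\to3\Pi(u)+\frac32\,u\,c(u).
\ee{DENS}
Letting $T$ decrease to $T_0$, where $\Pi=u_0c/2$, we find $E/N=3u_0$. In the limit of large degeneracy we have thus proved
\be
 5.94\,T_0<\frac EN<6.08\,T_0
\ee{MAIN2}
for each of the three network types, any string coupling $a$, any mixture of statistics and $|\mu_B|\le T$.

Boltzmann particles have $u_0=2$ and $E/N=6T_0$ exactly, so they saturate the bound (\ref{MAIN1}). At $\mu_B=0$ the first few terms of the polylogarithms give $E/N=5.946\,T_0$ for gluons alone. For gluons and three quark flavors, in the proportion $16:36$, they give $E/N=6.017\,T_0$.

\subsection{The hadronization temperature}

Equations (\ref{COUPLING}) and (\ref{ZERO}) express the hadronization line through the string tension:
\be
 T_0=\sqrt{b\sigma}\,\left[\frac{4}{27\,d\,u_0^2\,\Pi(u_0)}\right]^{1/6}.
\ee{TNULL}
The bracket is evaluated in units $T=1$ and depends only on the particle content and on $\mu_B/T$.

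Beyond $|\mu_B|=T$ the bounds $P$ and $\hat P$ still confine the line. For $|\mu_B|\le3T$ we have $\Pi\ge(1-e^{1-u}/16)\hat\Pi$, and the maximizer of $u^2\hat\Pi$ exceeds $1.98$. Hence $\max u^2\Pi>0.9765\max u^2\hat\Pi$. At fixed $\mu_B/T$, the limiting pressure therefore vanishes below $0.996\,T_0$ and is positive above $T_0$.

As an illustration take $d=16$ gluons. Each gluon carries two fundamental strings, so the closed chain is the natural network. Its constant has been determined numerically as $b=0.6979(2)$ \cite{CERF}. Equation (\ref{TNULL}) gives $T_0=0.742\sqrt{b\sigma}=0.620\sqrt\sigma$ with nothing fitted, while SU(3) lattice gauge theory gives $T_c=0.629(3)\sqrt\sigma$ \cite{BOYD}. This agreement may be partly accidental. We have no error estimate at $d=16$, and our limit, in which $T_0/\sqrt\sigma\propto d^{-1/6}$, is not the 't~Hooft limit.

\subsection{The endline of chemical equilibrium}

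We turn to the conjecture of Ref.~\cite{BC}, which concerns the mean field model itself. Here we restore $T$ and allow arbitrary masses $m_i\ge0$ and color weights $c_i>0$. The chemical potentials are also arbitrary, except that $\mu_i\le0$ for bosons.

In terms of the ideal pressures $p_i$ and densities $n_i$, we now write
\be
 \Pi(u)=\sum_ip_i(T,\mu_i-c_iu),\qquad c(u)=-\Pi'(u)=\sum_ic_i\,n_i(T,\mu_i-c_iu).
\ee{GENPI}
Chemical equilibrium requires $u^3c(u)=A^3$. Its solutions are the stationary points of $\Pi(u)-A^3/2u^2$, and the stationary value is the pressure. This function tends to $-\infty$ at small $u$ and is negative at large $u$. Thus an equilibrium exists precisely when $A^3\le\max u^3c$, and one with $p\ge0$ exists precisely when $A^3\le\max2u^2\Pi$.

Consider a ray $(tT,t\mu_i)$ at fixed masses. By dimensional analysis, raising $t$ amounts to a factor $t^6$ and a lowering of the masses, so both maxima increase continuously. They reach $A^3$ at the endpoint $t_E$ and at the zero pressure point $t_0$, respectively. Clearly $t_E\le t_0$.

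For an upper bound put $\lambda=3/\sqrt8$. We claim that every ideal gas obeys
\be
 p_i\!\left(\lambda T,\,\lambda\mu-x/\sqrt2\right)\ge x\;n_i(T,\mu-x),\qquad x>0 .
\ee{KEY}

Take first a degenerate Fermi gas of mass $m$. The claim is trivial if $n=n_i(0,\mu-x)$ vanishes. Otherwise define the Fermi momentum $k$ by $\mu-x=\sqrt{k^2+m^2}$. As a trial state for the left side, fill the sphere of radius $\sqrt2\,k$. Its density is $\sqrt8\,n$, and its averages are $\exv{|{\bf p}|}=\lambda k$ and $\exv{1/|{\bf p}|}=\lambda/k$. By the Cauchy--Schwarz inequality,
\be
 \exv{\sqrt{{\bf p}^2+m^2}}^2\le\exv{|{\bf p}|}\exv{|{\bf p}|+\frac{m^2}{|{\bf p}|}}=\lambda^2(k^2+m^2).
\ee{CS}
At $T=0$ the pressure at chemical potential $\mu'$ is the maximum of $\mu'n'-e'$ over all states of density $n'$ and energy density $e'$. The left side of Eq.~(\ref{KEY}) is therefore at least
\be
 \sqrt8\,n\left[\lambda\mu-\frac{x}{\sqrt2}-\lambda(\mu-x)\right]=x\,n ,
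\ee{TRIAL}
as claimed.

At $T>0$ the Fermi, Bose and Boltzmann occupation numbers $f$ all decrease with the one-particle energy $\epsilon$. They are thus positive superpositions of step functions,
\be
 f\!\left(\frac{\epsilon-\mu}{T}\right)=\int dy\,[-f'(y)]\,\theta(\mu+yT-\epsilon).
\ee{LAYER}
Density and pressure are both linear in $f$, the latter being the integral of $f{\bf p}^2/3\epsilon$. Scaling $T$ and $\mu$ by $\lambda$ also scales $\mu+yT$ by $\lambda$. Integrating the degenerate case over $y$ therefore proves Eq.~(\ref{KEY}) in general.

Now set $x=c_iu$, multiply by $u^2$ and sum over the species. With $v=u/\sqrt2$, this says that $2v^2\Pi(v)$ at $(\lambda T,\lambda\mu_i)$ is at least $u^3c(u)$ at $(T,\mu_i)$. Applying it at the endpoint gives
\be
 1\le\frac{t_0}{t_E}\le\frac{3}{\sqrt8}\approx1.061 .
\ee{MAIN3}
The zero pressure line is thus never more than $6.1$ per cent outside the endline, in any direction of the phase diagram. The constant cannot be lowered, because it is attained by the cold massless Fermi gas solved in Ref.~\cite{BC}.

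\vspace{5mm}

In summary, the factor six is a property of the string Hamiltonian and does not depend on assuming a mean field. For Boltzmann statistics it is a lower bound on $E/NT$ at zero pressure for every coupling, and it is attained both classically and at large degeneracy. In the latter limit Bose and Fermi statistics change it by little more than one per cent for $|\mu_B|\le T$. The conjectured closeness of the two boundary lines holds with a sharp universal constant.

Some limitations remain. We have not obtained the size of the finite-$d$ corrections to Eq.~(\ref{MAIN2}), nor treated color dependent networks in that limit. For $T<|\mu_B|\le3T$ we have bounded the hadronization line of the Hamiltonian, but not $E/N$ along it. Finally, the model has an instantaneous interaction and counts quarks and gluons, so equating its $E/N$ with the hadronic value remains a phenomenological step.

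\end{document}
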